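# How Flavored Can the Higgs Boson Be? An Upper Bound on $h\to\tau\mu$ from Supersymmetric $A$-Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-diagonal trilinear terms in the minimal supersymmetric standard model (MSSM) give the Higgs boson lepton flavor-violating couplings through bino-slepton loops. We bound this effect for an arbitrary complex trilinear matrix, to all orders in mass insertions. For a common slepton mass and a decoupled heavy Higgs doublet, we find the best constant in an inequality between the rates of $h\to\tau\ell$ and $\tau\to\ell\gamma$. Vacuum stability limits this constant however heavy the second doublet is. For sleptons above 200 GeV and a lighter bino we obtain ${\rm Br}(h\to\tau\mu)<5.5\times10^{-8}$, three orders of magnitude below the previous maximum for this mechanism. For sleptons above 400 GeV and any bino mass the limit is $5.5\times10^{-7}$. A weaker inequality holds for arbitrary flavor-diagonal slepton masses and finite $m_A$.

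## 1. Introduction.

The decay $h\to\tau\mu$ tests whether the Higgs boson is sensitive to flavor structure beyond the lepton masses. CMS finds a branching ratio below $1.5\times10^{-3}$ [2], and future colliders aim at the $10^{-4}$ range [3]. Diaz-Cruz [1] classified lepton flavor violation (LFV) in the Higgs sector according to whether it is transmitted by mixing or radiatively. His radiative example was the MSSM with a common slepton mass and non-diagonal $A$-terms, for which he quoted branching ratios up to $4\times10^{-4}$.

That calculation omitted the lepton self-energy, which cancels the leading part of the vertex correction. Later calculations include it and find much smaller $A$-term effects at generic parameter points [4,5]. Aloni, Nir and Stamou [6] asked how large the rate can be if fine-tuning is allowed. Maximizing over two-slepton systems, they obtained for $A$-terms

$$\frac{{\rm Br}(h\to\tau\mu)}{{\rm Br}(h\to\tau\tau)}\lesssim(1.5\text{–}2)\times10^{-3},\qquad\text{i.e.}\quad {\rm Br}(h\to\tau\mu)\lesssim10^{-4}. \tag{1}$$

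They argued that charge-breaking minima can be avoided by making $H_d$ heavy, which changes the result only by a factor of two. Ref. [7] found a tension between large $A$-terms and the usual stability bounds, but noted that those bounds do not apply for a very heavy $H_d$. Dimensional estimates also tie loop-induced Higgs LFV to $\tau\to\mu\gamma$ [8]. They do not exclude a cancellation in the radiative decay, such as occurs in leptoquark models [9].

Here we settle both issues for the bino-slepton mechanism. A heavy $H_d$ does not rescue large $A$-terms, and no choice of the trilinear matrix can cancel the radiative $\tau$ decays. In the scheme of Ref. [1], with a decoupled second doublet and a bino lighter than the sleptons, we prove

$${\rm Br}(h\to\tau\mu)+{\rm Br}(h\to\tau e)\le\frac{{\rm Br}(\tau\to\mu\gamma)+{\rm Br}(\tau\to e\gamma)}{2\,(1-m_h^2/4m_1^2)^4}, \tag{2}$$

where $m_1$ is the lightest charged slepton mass. This holds for any complex $3\times3$ trilinear matrix with a stable vacuum, and for lepton Yukawa couplings up to 0.65 ($\tan\beta\lesssim60$).

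Like Refs. [1,6,7], we work with one-loop bino exchange. We drop terms proportional to the external lepton masses. We also drop the neutralino diagrams that need a higgsino line or gaugino-higgsino mixing, which decouple for heavy higgsinos. Chargino loops conserve flavor in the scenarios considered. The remaining amplitudes are treated exactly.

Sect. 2 defines the couplings and gives a matrix identity used throughout. Sect. 3 derives the stability condition and the bound for a common slepton mass. Sect. 4 treats unequal masses and finite $m_A$, and Sect. 5 contains our conclusions.

## 2. Higgs and photon couplings as probes of flavor mediation.

In the lepton mass basis, the on-shell amplitudes are described by

$$\Delta{\cal L}=-F_{ij}\,h\,\bar l_iP_Rl_j+\frac e2D_{ij}\,\bar l_i\sigma^{\mu\nu}P_Rl_j\,{\cal F}_{\mu\nu}+{\rm h.c.}, \tag{3}$$

with ${\cal F}_{\mu\nu}$ the photon field strength. Let $\sum'$ run over the four entries $\tau\mu,\mu\tau,\tau e,e\tau$, and write $\|F\|_\tau^2=\sum'|F_{ij}|^2$. Summing over $\ell=e,\mu$, and over both charge assignments in the Higgs decay, we have

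$${\rm Br}_h\equiv{\rm Br}(h\to\tau\ell)=\frac{m_h\|F\|_\tau^2}{8\pi\Gamma_h},\qquad {\rm Br}_\tau\equiv{\rm Br}(\tau\to\ell\gamma)=\frac{\alpha_{\rm em}m_\tau^3\|D\|_\tau^2}{4\Gamma_\tau}. \tag{4}$$

We take $m_h=125.1$ GeV, $\Gamma_h=4.1$ MeV, $\Gamma_\tau=2.267\times10^{-12}$ GeV and $v=246.2$ GeV. The coefficients in (4) are then $1214$ and $4.51\times10^9\ {\rm GeV}^2$, so that

$$\|F\|_\tau\le\frac{\Lambda^2}{v}\|D\|_\tau\quad\Longrightarrow\quad{\rm Br}_h\le\Big(\frac{\Lambda}{689\ {\rm GeV}}\Big)^4{\rm Br}_\tau . \tag{5}$$

Adding the limits $4.2\times10^{-8}$ on $\tau\to\mu\gamma$ and $3.3\times10^{-8}$ on $\tau\to e\gamma$ [10] gives ${\rm Br}_\tau<7.5\times10^{-8}$.

To compare $F$ with $D$ we need the flavor-changing part of a matrix function. Let $S$ be the $6\times6$ matrix that reverses the signs of $\tilde\tau_L$ and $\tilde\tau_R$. For a Hermitian matrix $H$ define $H^S=SHS$ and $H_{\rm off}=(H-H^S)/2$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius norm. The left-right block obeys $2\|H_{LR}\|_\tau^2\le\|H_{\rm off}\|_2^2$, with equality if the $LL$ and $RR$ blocks vanish.

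If $H|k\rangle=\sigma_k|k\rangle$, the vectors $S|k\rangle$ diagonalize $H^S$. Hence

$$\langle k|\phi(H)_{\rm off}S|l\rangle=\tfrac12\big[\phi(\sigma_k)-\phi(\sigma_l)\big]\langle k|S|l\rangle \tag{6}$$

for any real function $\phi$. Summing squares or products of these matrix elements gives

$$|\phi'|\le L\chi'\quad\Longrightarrow\quad\|\phi(H)_{\rm off}\|_2\le L\,\|\chi(H)_{\rm off}\|_2, \tag{7}$$

$$\chi'\ge1\quad\Longrightarrow\quad{\rm Tr}\big[H_{\rm off}\,\chi(H)_{\rm off}\big]\ge\|H_{\rm off}\|_2^2 . \tag{8}$$

The hypotheses must hold on an interval containing the spectrum of $H$. This is the standard argument for Lipschitz estimates in the Frobenius norm [11].

## 3. The limits of flavor-Higgs transmission through $A$-terms.

### 3.1. Slepton masses and Higgs-slepton interactions.

We assume that the trilinear matrix $A_l$ is the only source of LFV. The charged slepton mass-squared matrix is

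$${\cal M}={\cal M}_0+{\cal X},\qquad{\cal X}=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\qquad X=\frac{A_lv_d-\mu^*Yv_u}{\sqrt2}. \tag{9}$$

Here $Y$ is the diagonal Yukawa matrix, and ${\cal M}_0={\rm diag}(m_{Li}^2,m_{Rj}^2)$ includes the $D$-terms. The smallest and largest eigenvalues of ${\cal M}$ are $m_1^2$ and $m_6^2$. We take $\tan\beta\ge1$ and $m_1>m_h/2$, and define

$$\xi=\big(1-m_h^2/4m_1^2\big)^{-1}. \tag{10}$$

The shifts $v_d\to v_d-h\sin\alpha$ and $v_u\to v_u+h\cos\alpha$ give the Higgs-slepton coupling

$$v\,\partial_h{\cal M}=a{\cal X}+W,\qquad a=-\frac{\sin\alpha}{\cos\beta}. \tag{11}$$

The matrix $W$ is flavor diagonal, with blocks

$$W_{LL}=(1-2s_W^2)m_Z^2\sin(\alpha+\beta),\quad W_{RR}=2s_W^2m_Z^2\sin(\alpha+\beta),\quad W_{LR}=-\frac{\cos(\beta-\alpha)}{\cos^2\beta}\mu^*m_l .$$

In the decoupling limit $m_A\to\infty$ we have $a=1$, $W_{LR}=0$ and $\sin(\alpha+\beta)=-\cos2\beta$. In that limit non-holomorphic trilinears also enter only through $X$, so they are covered as well.

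### 3.2. The $hl_il_j$ and $\gamma l_il_j$ vertices.

Let $M$ be the bino mass, $\kappa=g'^2/16\pi^2$ and $\Delta=xz+(1-x)M^2$. The self-energy, dipole and vertex integrals are

$$B(z)=-\int_0^1dx\,\ln\Delta,\qquad G(z)=\int_0^1dx\,\frac{x(1-x)}{\Delta},$$

$$C(z,z')=\int_0^1dx\int_0^{1-x}\frac{dy}{xz+yz'+(1-x-y)M^2-xy\,m_h^2}. \tag{12}$$

Let $\Pi_k$ project on the eigenvalue $z_k$ of ${\cal M}$, and set ${\cal V}(Z)=\sum_{kl}C(z_k,z_l)\,\Pi_kZ\Pi_l$. Up to overall phases, the known bino amplitudes [5,6,12] for $i\ne j$ can be written as

$$F=\frac{\kappa M}{v}\big[{\cal V}(a{\cal X}+W)+aB({\cal M})\big]_{LR},\qquad D=\kappa M\,\big[G({\cal M})\big]_{LR}. \tag{13}$$

The term $aB$ comes from rediagonalizing the lepton masses. For a single degenerate pair, with $m_h$ and $W$ neglected in the loop, Eq. (13) reproduces Eq. (15) of Ref. [6].

We abbreviate $C(z)=C(z,z)$. Its value at $m_h=0$ is $C_0(z)=-B'(z)$. We also need

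$$P(z)=-C_0'=\int_0^1\frac{x^2\,dx}{\Delta^2},\qquad Q(z)=-G'=\int_0^1\frac{x^2(1-x)\,dx}{\Delta^2}. \tag{14}$$

Their ratio depends only on $r=M^2/z$:

$$\rho(r)\equiv\frac PQ=\frac{2(1-r)(1-r^2+2r\ln r)}{1+4r-5r^2+2r(2+r)\ln r},\qquad\rho(0)=2,\quad\rho(1)=4. \tag{15}$$

This function is increasing. Indeed, $1/\rho$ is the mean of $1-x$ with weight $[1+r(1-x)/x]^{-2}$, and raising $r$ multiplies this weight by an increasing function of $x$.

A second representation uses the weights $w_h=t/(t+M^2)$ and $w_\gamma=tM^2/(t+M^2)^3$:

$$G(z)=\int_0^\infty\frac{w_\gamma\,dt}{t+z},\qquad C(z,z')=\sum_{k\ge0}\frac{m_h^{2k}}{k+1}\int_0^\infty\frac{w_h\,t^k\,dt}{[(t+z)(t+z')]^{k+1}}. \tag{16}$$

The first formula follows from $t=(1-x)M^2/x$. In the second, combining denominators and integrating over $t$ reproduces the expansion of (12) in $m_h^2$, which converges for $z,z'>m_h^2/4$. The $k=0$ term shows that $B(z)=\int dt\,w_h/(t+z)$, up to a constant that drops out of (13).

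### 3.3. Bounds on the $A$-terms from vacuum stability.

The usual bounds on flavor-violating trilinears use $D$-flat directions and weaken as $m_{H_d}$ grows [13]. We use instead the direction of the Higgs vacuum expectation values, as is done for $\mu$-induced stau mixing [14]. We require that the electroweak vacuum be the global minimum of the renormalizable scalar potential, with the Higgs quartic matched to the observed mass.

Multiply $v_u$ and $v_d$ by a real number $u$ with $|u|\ge1$. Give the charged sleptons the value $\varphi\,\hat e$, where $\hat e\in\mathbb C^6$ is a unit vector whose left-handed part has squared norm $p$. Then

$$V-V_0=\frac{\lambda v^4}{4}(u^2-1)^2+\varphi^2\,\hat e^\dagger{\cal M}(u)\hat e+c\,\varphi^4 . \tag{17}$$

Here $\lambda$ is the Higgs quartic along this direction, equal to $m_h^2/2v^2$ in the decoupling limit. The heavy Higgs mass does not appear. Since $g^2>3g'^2$, the left-handed $D$-term is the larger one, and

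$${\cal M}(u)\le{\cal M}_0+u{\cal X}+\tfrac18(g^2-g'^2)v^2(u^2-1).$$

The slepton quartic comes from the $D$-terms and the $F$-term of $H_d$:

$$c\le\frac{g^2p^2+g'^2(2-3p)^2}{8}+\|Y\|^2p(1-p)\le c_*,$$

$$c_*\equiv\frac{g^2+g'^2}{8}+\frac14\max\Big\{0,\ \|Y\|^2-\frac{g^2+9g'^2}{8}\Big\}.$$

For the last inequality, write the quadratic in $p$ as its chord on $[0,1]$ plus a multiple of $p(1-p)$.

If (17) is non-negative for all $\varphi$, then $\hat e^\dagger{\cal M}(u)\hat e\ge-\sqrt{\lambda c_*}\,v^2(u^2-1)$. Stability therefore requires the matrix inequality

$${\cal M}_0+u{\cal X}+m_*^2(u^2-1)\ge0\quad(|u|\ge1),\qquad m_*^2=v^2\Big[\sqrt{\lambda c_*}+\frac{g^2-g'^2}{8}\Big]. \tag{18}$$

With $g^2=0.42$ and $g'^2=0.13$, the scale $m_*$ runs from 89 GeV at small $\tan\beta$ to just under 100 GeV at $\|Y\|=0.65$. Eq. (18) remains true if $m_*$ is increased, so we use $m_*=100$ GeV in all numerical statements.

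Now take a common mass, ${\cal M}_0=m_0^2$, so that $m_{1,6}^2=m_0^2\mp\|X\|$. If $\|X\|\ge2m_*^2$, the choice $u=\|X\|/2m_*^2$ gives $\|X\|^2\le4m_*^2(m_0^2-m_*^2)$. This can be rewritten as $\|X\|\le2m_*(m_1+m_*)$. Since $m_*>m_h/2$, it follows that

$$m_6-m_1\le2m_*,\qquad\|X\|^2\le4m_*^2\,\bar z,\qquad\bar z\equiv m_0^2-m_h^2/4 . \tag{19}$$

If $\|X\|<2m_*^2$, both inequalities hold directly, the second because $\|X\|<\bar z$.

Thus $A$-terms cannot spread a degenerate slepton spectrum over more than 200 GeV. The points that saturate (1) have $\|X\|=4\pi v\,m_1$. For $m_1\ge100$ GeV this is more than seven times the allowed value, however large $m_{H_d}$ is.

### 3.4. The bound on $h\to\tau\ell$ from $\tau\to\ell\gamma$.

In the rest of Sect. 3 we take ${\cal M}_0=m_0^2$ and the decoupling limit. Then $W$ is the sum of $m_D^2=-\frac12m_Z^2\cos2\beta$ and a multiple of $\Gamma={\rm diag}(1_L,-1_R)$. Since $\Gamma$ anticommutes with ${\cal X}$,

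$${\cal V}(\Gamma)=C(m_0^2+{\cal X},\,m_0^2-{\cal X})\,\Gamma .$$

This is even in ${\cal X}$, and only odd functions of ${\cal X}$ have an $LR$ block. Both amplitudes are therefore functions of the same matrix:

$$F=\frac{\kappa M}{v}\big[f_h({\cal X})\big]_{LR},\qquad D=-\kappa M\big[f_\gamma({\cal X})\big]_{LR}. \tag{20}$$

Here $f_h(\sigma)$ is the odd part of $(\sigma+m_D^2)C(m_0^2+\sigma)+B(m_0^2+\sigma)$, and $f_\gamma(\sigma)$ is the odd part of $-G(m_0^2+\sigma)$. Let $\langle\cdot\rangle$ denote the average over the two points $z_\pm=m_0^2\pm\sigma$. Then

$$f_\gamma'=\langle Q\rangle,\qquad f_h'=\langle C-C_0\rangle+\frac\sigma2\big(|C'(z_-)|-|C'(z_+)|\big)-m_D^2\langle|C'|\rangle . \tag{21}$$

The dipole function $f_\gamma$ is strictly increasing, so (7) applies. For any $0<X_0<\bar z$ we obtain

$$\sup_{\|X\|\le X_0}\frac{v\,\|F\|_\tau}{\|D\|_\tau}=\max_{0\le\sigma\le X_0}\frac{|f_h'(\sigma)|}{f_\gamma'(\sigma)} . \tag{22}$$

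Eq. (7) gives the upper bound. For equality, take $X=\sigma\mathbf 1$ plus entries $X_{\mu\tau}=X_{\tau\mu}=\epsilon$, and let $\epsilon\to0$. The right-hand side of (22) is thus the best possible $\Lambda^2$ for trilinears of a given size.

We now bound it in closed form. For equal arguments, Eq. (12) becomes

$$C(z)=\int_0^1\!\!\int_0^1\frac{x\,dx\,dy}{\Delta_h},\qquad\Delta_h=\Delta-x^2y(1-y)m_h^2 .$$

For $z\ge m_1^2$ we have $\Delta_h\ge\Delta/\xi$, and hence

$$0\le C-C_0\le\tfrac16\xi m_h^2P,\qquad|C'|\le\xi^2P . \tag{23}$$

Moreover, $\Delta_h$ equals $x(z-m_h^2/4)$ plus a non-negative term independent of $z$. So $|C'(z)|$ decreases with $z$, while $(z-m_h^2/4)^2|C'(z)|$ increases. For $0\le\sigma\le\|X\|$ this gives

$$1\le\frac{|C'(z_-)|}{|C'(z_+)|}\le\frac{(\bar z+\sigma)^2}{(\bar z-\sigma)^2},$$

and therefore

$$0\le\frac\sigma2\big(|C'(z_-)|-|C'(z_+)|\big)\le\frac{2\sigma^2\bar z}{\bar z^2+\sigma^2}\langle|C'|\rangle\le8m_*^2\langle|C'|\rangle . \tag{24}$$

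The last step uses (19), and is the only place where stability enters this estimate.

The $D$-term in (21) has the opposite sign to the other two terms, and $m_D^2\le m_Z^2/2<8m_*^2$. Hence $|f_h'|\le\xi^2(8m_*^2+m_h^2/6)\langle P\rangle$. Since $\rho$ is increasing, $\langle P\rangle\le\rho(M^2/m_1^2)\langle Q\rangle$. We arrive at our main result:

$$\boxed{\ {\rm Br}_h\le\Big(\frac{\Lambda}{689\ {\rm GeV}}\Big)^4{\rm Br}_\tau,\qquad\Lambda^2=\rho\Big(\frac{M^2}{m_1^2}\Big)\,\xi^2\Big(8m_*^2+\frac{m_h^2}{6}\Big)\ } \tag{25}$$

Numerically, the coefficient of ${\rm Br}_\tau$ is $0.0303\,\rho^2\xi^4$. For $M\le m_1$ we have $\rho\le4$, which proves (2).

The closed form is nearly optimal for a light bino and heavy sleptons. At the boundary of (19), the ratio in (22) then tends to $16m_*^2+m_h^2/6-2m_D^2$. This is within 7% of the value $16m_*^2+m_h^2/3$ given by (25).

A long-lived metastable vacuum allows larger trilinears [14,15]. Eq. (22) does not use stability and still applies. If $\|X\|$ exceeds $2m_*\sqrt{\bar z}$ by a factor $K$, Eq. (24) shows that the coefficient in (25) grows by at most $K^4$.

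### 3.5. A heavy bino, and numerical limits.

For $M\gg m_1$ the dipole decouples faster than the Higgs coupling, and $\rho$ grows without bound. In this region we bound $F$ directly, assuming $m_1\ge2m_*$.

From (16) and $w_h\le t/M^2$ we get $P\le1/(M^2z)$ and $0\le C_0''\le1/(M^2z^2)$. Using $B'=-C_0$ and integrating by parts twice,

$$f_h(\sigma)=\frac14\int_{z_-}^{z_+}(z-z_-)(z_+-z)\,C_0''\,dz+\sigma\langle C-C_0\rangle-\frac{m_D^2}{2}\big[C(z_-)-C(z_+)\big]. \tag{26}$$

Put $q=\sqrt{z_+/z_-}$. By (19), $q-1\le2m_*/\sqrt{z_-}\le1$. We also have

$$\int_{z_-}^{z_+}\frac{(z-z_-)(z_+-z)}{z^2}\,dz\le\frac{(z_+-z_-)^3}{6z_+z_-},$$

which for $q=e^\theta$ is the elementary inequality $\theta\cosh\theta-\sinh\theta\le\frac13\sinh^3\theta$. Together with (23), this bounds the magnitudes of the three terms of $M^2f_h$ by

$$\frac{z_-(q^2-1)^3}{24q^2}\le\frac{8m_*^3}{3m_1},\qquad\frac{\xi m_h^2}{24}\big(q^2-q^{-2}\big)\le\frac{\xi m_h^2m_*}{3m_1},\qquad\xi^2m_D^2\ln q\le\frac{2\xi^2m_D^2m_*}{m_1}.$$

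We used $(q+1)^3\le8q^2$ and $q^2-q^{-2}\le4(q-1)$, both valid for $1\le q\le2$. The third term of (26) is negative, and its bound is smaller than that of the first. Since $\|F\|_\tau\le\sqrt2\,\|F\|$, we find

$$\|F\|_\tau\le\frac{2\sqrt2\,\kappa\,m_*}{v\,m_1M}\Big(\frac43m_*^2+\frac{\xi m_h^2}{6}\Big). \tag{27}$$

The bound (25) increases with $M$ and the bound (27) decreases, so together they cover every bino mass:

- For $m_1\ge400$ GeV we switch at $M^2=20m_1^2$, where $\rho=14.8$. Both bounds then give ${\rm Br}_h<5.5\times10^{-7}$.
- For $m_1\ge200$ GeV we switch at $M^2=64m_1^2$, where $\rho=30.1$. They give ${\rm Br}_h<3.2\times10^{-6}$ and $2.8\times10^{-6}$, respectively.

Table 1. Upper limits on ${\rm Br}(h\to\tau\mu)+{\rm Br}(h\to\tau e)$ from Eqs. (25) and (27), for $m_*=100$ GeV and ${\rm Br}_\tau<7.5\times10^{-8}$.

| | $m_1\ge100$ GeV | $m_1\ge200$ GeV | $m_1\ge400$ GeV |
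|---|---|---|---|
| $M\le m_1$ | $2.7\times10^{-7}$ | $5.5\times10^{-8}$ | $4.1\times10^{-8}$ |
| any $M$ | not derived | $3.2\times10^{-6}$ | $5.5\times10^{-7}$ |

These limits lie below (1) by factors of about 30 to 2000. The maximum (1) was found for degenerate slepton pairs, which are a special case of the scheme treated here.

## 4. Non-degenerate sleptons and finite $m_A$.

We now allow any diagonal ${\cal M}_0$, and any $a$ and $W$ in (11). The amplitudes are no longer functions of one matrix, but the argument can be applied under the integrals (16). Define

$$R=(t+{\cal M})^{-1},\qquad R_0=(t+{\cal M}_0)^{-1},\qquad\zeta=t+m_1^2,$$

$$N=R_0^{1/2}{\cal X}R_0^{1/2},\qquad\hat W=R_0^{1/2}WR_0^{1/2},\qquad J_k=R_0^{-1/2}R^{k+1}R_0^{-1/2}.$$

Since ${\cal M}_0-{\cal X}=\Gamma{\cal M}\Gamma$, we have ${\cal M}_0\pm{\cal X}\ge m_1^2$. Hence $n\equiv\|N\|<1$.

The odd part of $J_0=(1+N)^{-1}$ is $-\chi(N)$, and the odd part of $J_0+J_0NJ_0$ is $\psi(N)$, where

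$$\chi(N)=\frac{N}{1-N^2},\qquad\psi(N)=\frac{2N^3}{(1-N^2)^2}.$$

Eq. (13) therefore becomes

$$D=-\kappa M\!\int\! dt\,w_\gamma\big[R_0^{1/2}\chi(N)R_0^{1/2}\big]_{LR},\qquad F=\frac{\kappa M}{v}\!\int\! dt\,w_h\big[R_0^{1/2}\Phi R_0^{1/2}\big]_{LR}, \tag{28}$$

with

$$\Phi=a\psi(N)+J_0\hat WJ_0+\sum_{k\ge1}\frac{(m_h^2t)^k}{k+1}\,J_k(aN+\hat W)J_k . \tag{29}$$

Consider the dipole first. With a single mass insertion one would have $D_{ij}=-\kappa M\omega_{ij}X_{ij}$, where

$$\omega_{ij}=\int_0^\infty\frac{w_\gamma\,dt}{(t+m_{Li}^2)(t+m_{Rj}^2)} .$$

For the exact amplitude, $R_0$ commutes with $S$ and $\chi'\ge1$. Eq. (8) then gives

$$-{\rm Re}\sum{}'X_{ij}^*D_{ij}=\frac{\kappa M}{2}\int dt\,w_\gamma\,{\rm Tr}\big[N_{\rm off}\,\chi(N)_{\rm off}\big]\ge\kappa M\sum{}'\omega_{ij}|X_{ij}|^2 .$$

By the Cauchy-Schwarz inequality,

$$\sum{}'\frac{|D_{ij}|^2}{\omega_{ij}}\ge(\kappa M)^2\sum{}'\omega_{ij}|X_{ij}|^2 . \tag{30}$$

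In this weighted norm, the exact dipole is never smaller than its mass-insertion value. In particular, both radiative $\tau$ amplitudes vanish only if all four $\tau$-flavor-changing trilinears vanish. No stability assumption was needed for this.

To bound $F$ we first control $n$. Take (18) at $u=\pm(1+\sqrt\zeta/m_*)$ with weight $\vartheta=\sqrt\zeta/[2(\sqrt\zeta+m_*)]$. Add to it ${\cal M}_0\pm{\cal X}-m_1^2\ge0$ with weight $1-\vartheta$. The constant terms sum to $\vartheta(\zeta+2m_*\sqrt\zeta+m_1^2)-m_1^2\le t$, so

$${\cal M}_0+t\pm\Big[1+\frac{\zeta}{2m_*(\sqrt\zeta+m_*)}\Big]{\cal X}\ge0 .$$

Thus $1/n$ is at least as large as the bracket. With $s=2m_*/m_1$, this implies

$$\nu\equiv\frac{n^2}{1-n^2}\le\frac{4m_*^2}{\zeta}\le s^2,\qquad\frac1{1-n}\le\eta\equiv1+s^2+s\sqrt{1+s^2}. \tag{31}$$

We can now estimate each term of (29). For the first we use (7), with $|\psi'|\le2\nu(1+\nu)(3+4\nu)$. For the others we use

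$$0\le J_k\le\frac{J_0}{\zeta^k}\le\frac{\eta}{\zeta^k},\qquad(J_k)_{\rm off}=-\sum_{j=0}^kJ_j\,N_{\rm off}\,J^S_{k-j},$$

where the last relation follows from the resolvent identity. Since $\hat W_{\rm off}=0$, for $Z=aN+\hat W$ we get

$$\|(J_kZJ_k)_{\rm off}\|_2\le\zeta^{-2k}\big[|a|\eta^2+2(k+1)\eta^3\|Z\|\big]\,\|N_{\rm off}\|_2 .$$

The term $J_0\hat WJ_0$ is the case $k=0$, $a=0$.

The sum over $k$ is bounded by a geometric series with ratio $m_h^2t/\zeta^2$. This ratio is at most $m_h^2/4m_1^2$, and also at most $m_h^2/\zeta$. Using $\|\hat W\|\le\|W\|/\zeta$ and $\eta n\le\eta-1$, we find $\|\Phi_{\rm off}\|_2\le(\Omega/\zeta)\|N_{\rm off}\|_2$, where

$$\Omega=|a|\Big[8m_*^2(1+s^2)(3+4s^2)+\xi\eta^2\big(2\eta-\tfrac32\big)m_h^2\Big]+2\xi\eta^3\|W\| . \tag{32}$$

Finally, define the maximum over the four entries

$$\tilde\rho=\max_{ij}\frac1{\omega_{ij}}\int_0^\infty\frac{w_h\,dt}{\zeta\,(t+m_{Li}^2)(t+m_{Rj}^2)} . \tag{33}$$

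Applying Cauchy-Schwarz to the $t$ integral in (28), and then using (30), gives

$$\sum{}'\frac{|F_{ij}|^2}{\omega_{ij}}\le\Big(\frac{\kappa M}{v}\Big)^2\tilde\rho\!\int\! dt\,w_h\,\zeta\,\|\Phi_{LR}\|_\tau^2\le\Big(\frac{\kappa M\tilde\rho\,\Omega}{v}\Big)^2\sum{}'\omega_{ij}|X_{ij}|^2\le\Big(\frac{\tilde\rho\,\Omega}{v}\Big)^2\sum{}'\frac{|D_{ij}|^2}{\omega_{ij}} .$$

For arbitrary flavor-diagonal slepton masses we therefore have

$${\rm Br}_h\le\frac{\omega_{\max}}{\omega_{\min}}\,\frac{(\tilde\rho\,\Omega)^2}{(689\ {\rm GeV})^4}\,{\rm Br}_\tau . \tag{34}$$

The bound weakens when the families have very different masses, through the factor $\omega_{\max}/\omega_{\min}$. That factor equals one for family-universal $m_L$ and $m_R$, whatever their ratio. This case includes the two-slepton systems of Ref. [6] with unequal masses.

In the family-universal case with $M\le m_1$ one has $\tilde\rho\le3\eta$. To see this, let $z\le z'$ be the two squared masses. From ${\cal M}\ge{\cal M}_0/\eta$ we get $1/\zeta\le\eta/(t+z)$. So $\tilde\rho/\eta$ is at most the mean of the increasing function $(t+M^2)^2/[M^2(t+z)]$ with weight $w_\gamma/[(t+z)(t+z')]$. Removing the decreasing factor $1/(t+z')$ raises this mean to $C_0(z)/G(z)$. That ratio increases with $M^2/z$, by the argument below (15), and equals 3 at $M^2=z$.

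In the decoupling limit $\|W\|\le0.54\,m_Z^2$. For $M\le m_1$ and any ratio $m_L/m_R$, Eq. (34) then gives ${\rm Br}_h<3.2\times10^{-6}$ for $m_1\ge400$ GeV, and ${\rm Br}_h<4.4\times10^{-7}$ for $m_1\ge1$ TeV.

## 5. Conclusions.

The bino-slepton loops that transmit the flavor structure of the $A$-terms to the Higgs boson necessarily transmit it to the photon as well. The dipole amplitude is a monotone function of the trilinear matrix, so no texture or choice of phases can cancel it. Vacuum stability along the light Higgs direction then limits the ratio of the two amplitudes, and a heavy second doublet does not relax this limit.

For a common slepton mass, Eq. (22) gives the exact maximal ratio and Eq. (25) bounds it in closed form. With sleptons above 200 GeV and a lighter bino, ${\rm Br}(h\to\tau\mu)$ is below $5.5\times10^{-8}$. The corresponding earlier values are $4\times10^{-4}$ [1] and about $10^{-4}$ [6]. Our limit will fall in proportion to any improvement in the searches for $\tau\to\ell\gamma$.

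These results concern one mechanism and do not bound the whole MSSM. They do not cover light higgsinos, flavor violation in the $LL$ or $RR$ soft masses [4,6], or non-holomorphic trilinears at finite $m_A$ [5]. Nor do they cover tree-level mediation through mixing [1]. For the spectra bounded here, a signal at the sensitivity of planned colliders would require such an additional contribution.
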